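# Heteroclinic solutions for a generalized Frenkel-Kontorova model by a vanishing external field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Li and Cui on heteroclinic solutions of a generalized Frenkel-Kontorova model with rational rotation vector. Each gap in the set of periodic minimizers contains an ordered family of heteroclinic minimizers of a renormalized functional. Each gap in that family contains a family heteroclinic in one more direction, and so on. All these solutions are minimal and Birkhoff. We construct them by applying a small external field of opposite signs on two half-spaces and letting the field tend to zero. One argument covers all stages of the construction.

## 1. Introduction

**1.1. The FK model and Aubry-Mather theory.** The equilibria of the Frenkel-Kontorova (FK) chain solve
$$u(i+1)-2u(i)+u(i-1)=V'(u(i)),\qquad i\in\mathbb Z,$$
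where $V$ has period 1. The theory of Aubry and Le Daeron [2] and Mather [10] describes the equilibria whose energy cannot be lowered by moving finitely many particles. For a rational rotation number the periodic ones are ordered, and neighboring periodic ones are joined by heteroclinic ones.

**1.2. Moser-Bangert theory.** Moser [12] carried this theory over to elliptic variational problems on a torus. Bangert [3] classified the minimal solutions without self-intersections by secondary invariants, and obtained heteroclinic solutions as limits of solutions with nearby rotation vectors. Rabinowitz and Stredulinsky [15] constructed them instead as minimizers of renormalized functionals. See [7] for irrational rotation vectors.

**1.3. The $n$-dimensional FK model.** Lattice models with finite range interactions are treated in [6, 13], and heteroclinics for $n=1$ in the appendix of [14]. Miao, Qin and Wang [11] adapted Bangert's method to $\mathbb Z^n$. Li and Cui [8] adapted the method of [15]. The variational characterization in [8] is the basis of the multitransition solutions in [9].

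**1.4. Main results.** We reprove the main theorem of [8] under the same hypotheses. The precise statement is Theorem 4.1. For every $\alpha\in\mathbb Q^n$:

- the periodic minimizers with rotation vector $\alpha$ form a nonempty ordered set $\mathcal M_0$;
- if $\mathcal M_{k-1}$ has a gap, the renormalized functional $J_k$ attains its infimum among the configurations that cross the gap in the $k$th direction, and its minimizers form an ordered set $\mathcal M_k$;
- the elements of $\mathcal M_k$ are minimal and Birkhoff solutions, strictly monotone in the first $k$ directions and periodic in the others.

The proof reverses the order of [8]. We first construct a minimal heteroclinic without using $J_k$. A comparison lemma for external fields supplies its monotonicity and periodicity. One cut-off inequality then shows that minimizing $J_k$ is the same as being minimal.

This removes the analysis of minimizing sequences for $J_k$, the convergence of the series defining $J_k$, the auxiliary homoclinic problem and the semicontinuity argument ([8, Propositions 3.4 and 3.8, Theorem 3.11, part (C) of Theorem 3.13] and their analogues at later stages). In contrast with Bangert's method, the rotation vector stays fixed and no classification of Birkhoff minimizers is needed.

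Several ingredients are known, although we prove everything we use. Lemma 2.1 is standard [11, 13], and Theorem 2.4 follows Moser's argument. The averaging in Lemma 2.3 is that of [15, Lemma 3.62] and [8, Lemma 3.22]. The telescoping bound (4.1) is as in [3] and [8]. Comparing minimizers with strictly ordered forcing terms is familiar for perimeters [1]. That a uniform field beats boundary effects on amenable graphs is familiar for the Ising model [5]. Deriving symmetry from an extremal minimizer is an idea of Caffarelli and de la Llave [4], and holding an interface in place by a weak field is an old device in statistical mechanics. The contribution here is the use of these ideas in Section 3 and the resulting short induction.

Section 2 contains the preliminaries and the periodic solutions. Section 3 introduces the external field, and Section 4 proves the main theorem. Section 5 matches it with the statements in [8].

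## 2. Preliminary

Fix integers $n,r\ge1$. Let $\|\mathbf j\|=\sum_i|\mathbf j_i|$ and $B_{\mathbf j}=\{\mathbf i\in\mathbb Z^n:\|\mathbf i-\mathbf j\|\le r\}$. The potential $s\in C^2(\mathbb R^{B_{\mathbf 0}},\mathbb R)$ satisfies:

- (S1) $s(u+1)=s(u)$;
- (S2) $s$ is bounded below, and $s(u)\to\infty$ as $|u(\mathbf i)-u(\mathbf j)|\to\infty$ whenever $\mathbf i,\mathbf j\in B_{\mathbf 0}$ and $\|\mathbf i-\mathbf j\|=1$;
- (S3) $\partial_{\mathbf i,\mathbf j}s\le0$ for $\mathbf i\ne\mathbf j$, and $\partial_{\mathbf 0,\mathbf j}s<0$ for $\|\mathbf j\|=1$.

For a configuration $u:\mathbb Z^n\to\mathbb R$ put $S_{\mathbf j}(u)=s(u(\mathbf j+\cdot)|_{B_{\mathbf 0}})$. We call $u$ a *solution* if
$$\sum_{\mathbf j\in B_{\mathbf i}}\partial_{\mathbf i}S_{\mathbf j}(u)=0\qquad\text{for all }\mathbf i\in\mathbb Z^n.\tag{2.1}$$
When $z-u$ has finite support, set
$$\Delta(u,z)=\sum_{\mathbf j\in\mathbb Z^n}[S_{\mathbf j}(z)-S_{\mathbf j}(u)].$$
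We call $u$ *minimal* if $\Delta(u,z)\ge0$ for all such $z$. Minimal configurations are solutions. Minimality is preserved by pointwise limits and by the *translations* $\tau u=u(\cdot+\mathbf j)+b$, where $(\mathbf j,b)\in\mathbb Z^n\times\mathbb Z$.

The relations $u\le z$ and $u<z$ are meant at every site, and $\wedge,\vee$ denote the pointwise minimum and maximum. We call $u,z$ *comparable* if $u<z$, $u=z$ or $u>z$. A set is *ordered* if any two of its elements are comparable. Two elements $v<w$ of an ordered set are *adjacent* if no other element lies between them. A configuration is *Birkhoff* if it is comparable with all its translates.

**Lemma 2.1.**

(a) *For all $u,z$ and $\mathbf j$, we have $S_{\mathbf j}(u\wedge z)+S_{\mathbf j}(u\vee z)\le S_{\mathbf j}(u)+S_{\mathbf j}(z)$.*

(b) *If $u\le z$ are solutions, then $u<z$ or $u=z$. Hence two solutions whose pointwise minimum is a solution are comparable.*

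**Proof.** (a) Let $F(a,b)=S_{\mathbf j}\big(u\wedge z+a(u-z)^++b(z-u)^+\big)$. The two increments have disjoint supports, so $\partial_a\partial_bF\le0$ by (S3). Thus $F(0,0)+F(1,1)\le F(1,0)+F(0,1)$.

(b) Suppose $u(\mathbf i)=z(\mathbf i)$. Subtracting the two equations (2.1) gives
$$0=\sum_{\mathbf j\in B_{\mathbf i}}\ \sum_{\mathbf l\ne\mathbf i}(z-u)(\mathbf l)\int_0^1\partial_{\mathbf i,\mathbf l}S_{\mathbf j}(u+t(z-u))\,dt .$$
Every term is nonpositive, so every term vanishes. The terms with $\mathbf j=\mathbf i$ show that $z=u$ at the nearest neighbors of $\mathbf i$. Hence $z=u$ everywhere. For the last assertion, apply this to $u\wedge z\le u$: either $z<u$, or $u\le z$ and the first assertion applies again. □

Fix $\alpha\in\mathbb Q^n$. Call $u$ *tame* if $u(\mathbf j)-\alpha\cdot\mathbf j$ is bounded. In particular, a tame $u$ has rotation vector $\alpha$. Write $\|g\|_E=\sum_{\mathbf j\in E}|g(\mathbf j)|$. For tame $u,z$, (S1) and the mean value theorem give
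$$|S_{\mathbf j}(u)-S_{\mathbf j}(z)|\le \frac{L}{\#B_{\mathbf 0}}\,\|u-z\|_{B_{\mathbf j}},\tag{2.2}$$
where $L>0$ depends on $u,z$ only through a common bound for $|u(\mathbf j)-\alpha\cdot\mathbf j|$ and $|z(\mathbf j)-\alpha\cdot\mathbf j|$.

For $Q\subset\mathbb Z^n$, let $\partial Q$ be the set of $\mathbf i$ such that $B_{\mathbf i}$ meets both $Q$ and its complement. Put $\bar Q=Q\cup\partial Q$.

**Lemma 2.2.** *Let $u,z$ be tame and $Q$ finite. Let $z_Q$ equal $z$ on $Q$ and $u$ elsewhere. Then*
$$\Delta(u,z_Q)\le\sum_{\mathbf j\in Q}[S_{\mathbf j}(z)-S_{\mathbf j}(u)]+L\|z-u\|_{\partial Q}.$$

**Proof.** Use (2.2) to compare $S_{\mathbf j}(z_Q)$ with $S_{\mathbf j}(z)$ when $\mathbf j\in Q$, and with $S_{\mathbf j}(u)$ when $\mathbf j\notin Q$. In both cases the arguments differ, within $B_{\mathbf j}$, only at sites of $\partial Q$. Each site lies in $\#B_{\mathbf 0}$ balls. □

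A *frame* consists of linearly independent $\omega_1,\dots,\omega_n\in\mathbb Z^n$ with $\alpha\cdot\omega_i\in\mathbb Z$, together with a set $D_0$ of representatives of $\mathbb Z^n/\sum_i\mathbb Z\omega_i$. The basic example is $\alpha=\mathbf 0$, $\omega_i=\mathbf e_i$, $D_0=\{\mathbf 0\}$.

Fix a frame. Define integers $t_i(\mathbf j)$ by $\mathbf j\in D_0+\sum_it_i(\mathbf j)\omega_i$, and let $T_iu=u(\cdot+\omega_i)-\alpha\cdot\omega_i$. For $0\le k\le n$ set
$$\Lambda_k=\sum_{i>k}\mathbb Z\omega_i,\qquad D_k=\{\mathbf j:t_i(\mathbf j)=0\text{ for }i>k\},\qquad X_k=\{u:T_iu=u\text{ for }i>k\}.$$
Then $D_k$ is a fundamental domain for $\Lambda_k$. If $u,z\in X_k$, both $u-z$ and $\mathbf j\mapsto S_{\mathbf j}(u)$ are $\Lambda_k$-periodic. Elements of $X_0$ are tame.

Choose $\rho\in\mathbb N$ such that $|t_i(\mathbf i)-t_i(\mathbf j)|\le\rho$ for all $i$ whenever $\mathbf i\in B_{\mathbf j}$. The boxes $Q_R=\{\max_i|t_i|\le R\}$ satisfy $\partial Q_R\subset Q_{R+\rho}\setminus Q_{R-\rho}$.

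**Lemma 2.3.** *Let $U,u\in X_k$ be tame, with $U$ minimal. Let $P\subset\mathbb Z^n$ be $\Lambda_k$-invariant, with $\|u-U\|_{D_k\cap\bar P}<\infty$. Then*
$$\sum_{\mathbf j\in D_k\cap P}[S_{\mathbf j}(U)-S_{\mathbf j}(u)]\le L\|u-U\|_{D_k\cap\partial P}.$$

**Proof.** The series converges absolutely by (2.2), since every translate of $D_k$ is a fundamental domain. Apply Lemma 2.2 with $Q=P\cap Q_R$. A site of $\partial Q$ lies in $\bar P\cap Q_{R+\rho}$, and it lies in $\partial P$ if it is in $Q_{R-\rho}$. So the minimality of $U$ gives
$$\sum_{\mathbf j\in P\cap Q_R}[S_{\mathbf j}(U)-S_{\mathbf j}(u)]\le L\Big(\|u-U\|_{\partial P\cap Q_R}+\|u-U\|_{\bar P\cap Q_{R+\rho}}-\|u-U\|_{\bar P\cap Q_{R-\rho}}\Big).$$
If $g$ is $\Lambda_k$-periodic and summable on $D_k$, then $(2R)^{k-n}\sum_{Q_{R+a}}g\to\sum_{D_k}g$ for every fixed $a$. Divide the inequality by $(2R)^{n-k}$ and let $R\to\infty$. The last two terms cancel in the limit. □

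We shall also use the frame $m\omega_1,\dots,m\omega_n$ with the cell $\{0\le t_i<m\text{ for all }i\}$, and mark its objects by a superscript $(m)$. The set $D_k^{(m)}$ consists of $m^{n-k}$ translates of $D_k$ by elements of $\Lambda_k$. For $u\in X_k$ and finitely supported $\phi$, put
$$u_m=u+\sum_{\lambda\in m\Lambda_k}\phi(\cdot+\lambda)\in X_k^{(m)}.$$
When $m$ is large, no ball $B_{\mathbf j}$ meets the supports of two of these summands. Therefore
$$\sum_{\mathbf j\in D_k^{(m)}}[S_{\mathbf j}(u_m)-S_{\mathbf j}(u)]=\Delta(u,u+\phi).\tag{2.3}$$

Let $\Gamma_0=X_0$ and $J_0(u)=\sum_{\mathbf j\in D_0}S_{\mathbf j}(u)$. Put $c_0=\inf_{\Gamma_0}J_0$ and $\mathcal M_0=\{u\in\Gamma_0:J_0(u)=c_0\}$.

**Theorem 2.4.** *The set $\mathcal M_0$ is nonempty and ordered, and it is the set of minimal configurations in $\Gamma_0$.*

**Proof.** The space $X_0$ is finite dimensional. On a sublevel set of $J_0$, (S2) bounds the differences between neighboring values of $u$, and by (S1) we may take $u(\mathbf 0)\in[0,1]$. So the infimum is attained. Differentiating $J_0$ along the indicator of $\mathbf i+\Lambda_0$ shows that minimizers satisfy (2.1). If $u,z\in\mathcal M_0$, then $u\wedge z\in\mathcal M_0$ by Lemma 2.1(a). Hence $\mathcal M_0$ is ordered by Lemma 2.1(b).

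The same holds for $\mathcal M_0^{(m)}$. Thus any $z\in\mathcal M_0^{(m)}$ is comparable with $T_iz\in\mathcal M_0^{(m)}$, and $T_i^mz=z$ forces $T_iz=z$. It follows that $c_0^{(m)}=m^nc_0$ and $\mathcal M_0\subset\mathcal M_0^{(m)}$. By (2.3), the elements of $\mathcal M_0$ are minimal. The converse is Lemma 2.3 with $k=0$ and $P=\mathbb Z^n$. □

## 3. Monotone solutions from a vanishing field

In this section $1\le k\le n$, and $v<w$ are any two tame minimal configurations in $X_{k-1}$. The interval $[v,w]=\{u:v\le u\le w\}$ is compact and metrizable for pointwise convergence.

Given a *field* $f:\mathbb Z^n\to\mathbb R$, call $u\in[v,w]$ *$f$-minimal* if
$$\Delta(u,z)\ge\sum_{\mathbf j}f(\mathbf j)\,(z-u)(\mathbf j)$$
for all $z\in[v,w]$ such that $z-u$ has finite support.

**Lemma 3.1.**

(a) *If $u_m$ is $f_m$-minimal and $(u_m,f_m)\to(u,f)$ pointwise, then $u$ is $f$-minimal.*

(b) *For every $f$ there is an $f$-minimal configuration.*

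(c) *A configuration in $[v,w]$ is $0$-minimal if and only if it is minimal.*

**Proof.** (a) Let $z\in[v,w]$ differ from $u$ on a finite set $A$. Test $u_m$ against the configuration equal to $z$ on $A$ and to $u_m$ elsewhere, and pass to the limit.

(b) Minimize $\Delta(w,z)-\sum f\,(z-w)$ over the $z\in[v,w]$ that equal $w$ outside $Q_R$. By the argument for (a), any limit point of these minimizers as $R\to\infty$ is $f$-minimal.

(c) Let $u$ be $0$-minimal and let $z-u$ have finite support. Put $z'=z\wedge w$ and $z''=z'\vee v\in[v,w]$. By Lemma 2.1(a) and the minimality of $v$ and $w$,
$$\Delta(z',z)\ge\Delta(w,z\vee w)\ge0,\qquad \Delta(z'',z')\ge\Delta(v,z'\wedge v)\ge0 .$$
Hence $\Delta(u,z)\ge\Delta(u,z'')\ge0$. The converse is immediate. □

The construction rests on the following comparison lemma.

**Lemma 3.2.** *Let $u$ be $f$-minimal and $z$ be $g$-minimal. If $g\ge f+\delta$ for a constant $\delta>0$, then $u\le z$.*

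**Proof.** Let $d=(u-z)^+$, so that $u\wedge z=u-d$ and $u\vee z=z+d$. Replace $u$ by $u\wedge z$ on $Q_R$, and replace $z$ by $u\vee z$ on $Q_R$. Lemma 2.2 gives
$$-\sum_{Q_R}fd\le\sum_{\mathbf j\in Q_R}[S_{\mathbf j}(u\wedge z)-S_{\mathbf j}(u)]+L\|d\|_{\partial Q_R},$$
$$\sum_{Q_R}gd\le\sum_{\mathbf j\in Q_R}[S_{\mathbf j}(u\vee z)-S_{\mathbf j}(z)]+L\|d\|_{\partial Q_R}.$$
Adding and using Lemma 2.1(a), we get $\delta\|d\|_{Q_R}\le2L\|d\|_{\partial Q_R}$. Thus $F(R)=\|d\|_{Q_R}$ satisfies
$$F(R+\rho)\ge\Big(1+\frac{\delta}{2L}\Big)F(R-\rho).$$
Unless $d=0$, the function $F$ grows exponentially. But $d$ is bounded, so $F(R)=O(R^n)$. □

**Proposition 3.3.** *For every $\theta\in(v(\mathbf 0),w(\mathbf 0))$ there is a minimal $U\in X_k\cap[v,w]$ with*
$$U\le T_kU,\qquad U(\mathbf 0)\le\theta\le(T_kU)(\mathbf 0).\tag{3.1}$$

**Proof.** Fix $\epsilon>0$. Let $f=\epsilon$ on $\{t_k\ge0\}$ and $f=-\epsilon$ on $\{t_k<0\}$. Choose an $(f+1/m)$-minimal configuration for each $m\in\mathbb N$, and let $u$ be a limit point of this sequence. Then $u$ is $f$-minimal, and by Lemma 3.2,
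$$z\le u\quad\text{whenever $z$ is $g$-minimal for some }g\le f.\tag{3.2}$$

For $i\ge k$ the translation $T_i$ fixes $v$ and $w$, so $T_i^mu$ is $f(\cdot+m\omega_i)$-minimal for every $m\in\mathbb Z$. We have $f(\cdot\pm\omega_i)=f$ for $i>k$, and $f(\cdot-\omega_k)\le f$. So (3.2) gives $T_i^{\pm1}u\le u$ for $i>k$, and $T_k^{-1}u\le u$. That is, $u\in X_k$ and $u\le T_ku$.

The monotone limits $u^\pm=\lim_{m\to\pm\infty}T_k^mu$ are $(\pm\epsilon)$-minimal by Lemma 3.1(a). Since $v$ and $w$ are $0$-minimal, Lemma 3.2 gives $u^-=v$ and $u^+=w$. Therefore some $U_\epsilon=T_k^mu$ satisfies (3.1).

The configuration $U_\epsilon$ lies in $X_k\cap[v,w]$ and is minimal for a field bounded by $\epsilon$. Let $U$ be a limit point of $U_\epsilon$ as $\epsilon\to0$. It lies in $X_k\cap[v,w]$ and satisfies (3.1), and it is minimal by Lemma 3.1(a) and (c). □

## 4. Solutions heteroclinic in $k$ directions

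Let $1\le k\le n$. Suppose that $\mathcal M_{k-1}$ has been defined and that

$(*_{k-1})$  $\mathcal M_{k-1}$ contains an adjacent pair $v_{k-1}<w_{k-1}$.

Write $v=v_{k-1}$ and $w=w_{k-1}$. Let $\Gamma_k$ be the set of $u\in X_k\cap[v,w]$ such that
$$\lim_{m\to-\infty}\|T_k^mu-v\|_{D_{k-1}}=0,\qquad\lim_{m\to+\infty}\|T_k^mu-w\|_{D_{k-1}}=0 .$$
For $u\in X_k\cap[v,w]$ define
$$J_{k;p,q}(u)=\sum_{\mathbf j\in D_k,\ p\le t_k(\mathbf j)\le q}[S_{\mathbf j}(u)-S_{\mathbf j}(v)],\qquad J_k(u)=\liminf_{p\to-\infty,\ q\to\infty}J_{k;p,q}(u).$$
Step 1 below shows that the sums converge absolutely. These are the functionals of [8]: the layer $t_k=i$ contributes $J_{k-1}(T_k^iu)-c_{k-1}$, see [8, (4.6), (5.1)]. Finally, put
$$c_k=\inf_{\Gamma_k}J_k,\qquad\mathcal M_k=\{u\in\Gamma_k:J_k(u)=c_k\}.$$

**Theorem 4.1.** *Assume (S1)-(S3), and fix $\alpha\in\mathbb Q^n$ and a frame. Let $0\le k\le n$, and suppose that $(*_i)$ holds for $0\le i<k$. Then:*

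(a) *$c_k$ is finite and $\mathcal M_k\ne\emptyset$. Moreover, $\mathcal M_k$ is the set of minimal configurations in $\Gamma_k$. In particular, its elements solve (2.1).*

(b) *$\mathcal M_k$ is ordered.*

(c) *Every $U\in\mathcal M_k$ is Birkhoff with rotation vector $\alpha$. It satisfies $T_iU>U$ for $1\le i\le k$ and $T_iU=U$ for $i>k$.*

**Proof.** The case $k=0$ follows from Theorem 2.4, since translations preserve $\mathcal M_0$. Let $k\ge1$ and assume the theorem for all smaller indices. All configurations in $[v,w]\subset[v_0,w_0]$ are tame.

*Step 1: the gap is summable.* We claim that
$$\|w-v\|_{D_{k-1}}<\infty.\tag{4.1}$$
For $k=1$ the set $D_0$ is finite. For $k\ge2$, parts (a) and (c) give $v<T_{k-1}v\in\mathcal M_{k-1}$, so $w\le T_{k-1}v$ by adjacency. Telescoping along $\omega_{k-1}$ yields
$$\|w-v\|_{D_{k-1}}\le\|T_{k-1}v-v\|_{D_{k-1}}=\|w_{k-2}-v_{k-2}\|_{D_{k-2}},$$
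and (4.1) follows by induction.

By (4.1) and (2.2), the sums $J_{k;p,q}$ converge absolutely. By dominated convergence and periodicity, the two limit conditions defining $\Gamma_k$ are equivalent to pointwise convergence on $\mathbb Z^n$ of $T_k^mu$ to $v$ and to $w$, respectively. Hence $\Gamma_k$ is closed under $\wedge$ and $\vee$, and under every translation that fixes $v$ and $w$.

*Step 2: $\Gamma_k$ contains a minimal configuration.* Take $U$ from Proposition 3.3. The monotone limits $U^\pm=\lim_{m\to\pm\infty}T_k^mU$ are minimal and lie in $X_{k-1}\cap[v,w]$. This set is contained in $\Gamma_{k-1}$ because $v,w\in\Gamma_{k-1}$. So $U^\pm\in\mathcal M_{k-1}$ by (a), and each of them is $v$ or $w$ by adjacency. Since $U^-(\mathbf 0)\le\theta\le U^+(\mathbf 0)$, we have $U^-=v$ and $U^+=w$. Thus $U\in\Gamma_k$.

*Step 3: minimal configurations in $\Gamma_k$ minimize $J_k$.* Let $U,u\in X_k\cap[v,w]$ with $U$ minimal. Lemma 2.3 with $P=\{p\le t_k\le q\}$ gives
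$$J_{k;p,q}(U)\le J_{k;p,q}(u)+Le_{p,q},\qquad e_{p,q}=\|u-U\|_{D_k\cap\partial P}.\tag{4.2}$$
The set $\partial P$ lies in at most $4\rho$ layers $\{t_k=i\}$, each with $i$ within $\rho$ of $p$ or $q$. So $e_{p,q}\le4\rho\|w-v\|_{D_{k-1}}$. If $u,U\in\Gamma_k$, then also $e_{p,q}\to0$ as $p\to-\infty$ and $q\to\infty$.

Now let $U\in\Gamma_k$ be minimal. Applying (4.2) to $U$ and $v$ in both orders shows that $J_k(U)$ is finite. Applying it to $U$ and any $u\in\Gamma_k$ shows that $J_k(U)\le J_k(u)$. Hence $c_k$ is finite and $U\in\mathcal M_k$.

*Step 4: minimizers of $J_k$ are minimal.* Let $u\in\mathcal M_k$, let $\phi$ have finite support, and let $U$ be as in Step 2. Fix $m$ so that (2.3) holds. Take $-p$ and $q$ so large that $P$ contains $B_{\mathbf j}$ for all $\mathbf j\in\operatorname{supp}\phi$. Then $u_m=u$ on $\partial P$, and $S_{\mathbf j}(u_m)=S_{\mathbf j}(u)$ for $\mathbf j\notin P$.

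Apply Lemma 2.3 in the frame $m\omega_1,\dots,m\omega_n$ to $U$, $u_m$ and the same set $P$. Using (2.3) and dividing by $m^{n-k}$, we obtain
$$J_{k;p,q}(U)\le J_{k;p,q}(u)+m^{k-n}\Delta(u,u+\phi)+L'e_{p,q},$$
where $L'$ does not depend on $p,q$. Taking lower limits gives $c_k\le c_k+m^{k-n}\Delta(u,u+\phi)$. So $u$ is minimal, and (a) is proved.

*Step 5: order.* Let $u,z\in\mathcal M_k$. Since $z$ is minimal, Lemma 2.1(a) and (4.2) give
$$J_{k;p,q}(u\wedge z)+J_{k;p,q}(u\vee z)\le J_{k;p,q}(u)+J_{k;p,q}(z)\le2J_{k;p,q}(u)+o(1).$$
Taking lower limits, $J_k(u\wedge z)+J_k(u\vee z)\le2c_k$. Both $u\wedge z$ and $u\vee z$ lie in $\Gamma_k$, so $u\wedge z\in\mathcal M_k$. Lemma 2.1(b) now gives (b).

*Step 6: translates.* Let $U\in\mathcal M_k$. By Lemma 2.1(b) we have $v<U<w$, and hence $v_i<U<w_i$ for all $i<k$.

Let $\tau$ be a translation. It maps $\mathcal M_0$ onto itself. Suppose it maps $\mathcal M_i$ onto itself for some $i<k$. Then $\tau v_i<\tau w_i$ is an adjacent pair of $\mathcal M_i$, so one of three cases occurs:

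- $\tau v_i\ge w_i$, and then $\tau U>U$;
- $\tau w_i\le v_i$, and then $\tau U<U$;
- $\tau$ fixes $v_i$ and $w_i$, and then it maps $\mathcal M_{i+1}$ onto itself by Step 1 and (a).

If the third case occurs for every $i<k$, then $\tau U\in\mathcal M_k$, and (b) applies. Thus $U$ is Birkhoff.

The inequality $T_kU\le U$ would give $w=\lim_{m\to\infty}T_k^mU\le U$, which is false. So $T_kU>U$. For $1\le i<k$ we have $T_iv_i\ge w_i$ as in Step 1, and therefore $T_iU>T_iv_i\ge w_i>U$. The remaining assertions of (c) hold because $U$ is tame and lies in $X_k$. □

## 5. Special cases

The statements of [8], numbered as in its arXiv version, correspond to particular frames.

**5.1. Coordinate directions.** Take $\alpha=\mathbf 0$, $\omega_i=\mathbf e_i$ and $D_0=\{\mathbf 0\}$. Then Theorem 4.1 gives the existence, order and monotonicity statements [8, Theorems 2.12, 3.13, 4.9, 5.1]. It also gives the minimality and Birkhoff statements [8, Theorems 3.21(1), 4.15, 5.3] and the converse [8, Proposition 4.16]. Replacing $\omega_k$ by $-\omega_k$, with the same $D_0$, gives the solutions running from $w_{k-1}$ to $v_{k-1}$.

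**5.2. Other coordinate systems.** The heteroclinic solutions of [8, Section 5.2] come from taking $\alpha=\mathbf 0$ and orthogonal integer vectors $\omega_i$. Our proof needs only linear independence.

**5.3. Rational rotation vectors.** For $\alpha_i=\mathbf s_i/\mathbf r_i$, take $\omega_i=\mathbf r_i\mathbf e_i$ and $D_0=\prod_i\{0,\dots,\mathbf r_i-1\}$. The functions $U(\mathbf j)-\alpha\cdot\mathbf j$ with $U\in\mathcal M_1$ are the minimizers in [8, Theorem 5.8], each layer energy being summed over a full period cell. Theorem 4.1 also covers all later stages for such $\alpha$.

The supplementary results of [8], such as the necessity, persistence and genericity of the gap conditions, are neither used nor reproved here.
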